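\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\HT}{\mathsf{H}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
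\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Calabi-Yau spans, duality maps, and the Mayer-Vietoris principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the gluing theorem of Katzarkov, Pandit and Spaide: spans with relative right Calabi-Yau structures, weak or strong, compose by fiber product. A trace on a diagram of categories determines a map from a limit of morphism complexes to the dual of a colimit. The hypotheses and the conclusion of the theorem assert that this one map is invertible over different subsets of a poset with six elements. The theorem then follows from the Mayer-Vietoris principle and cofinality.
\end{abstract}

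\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the main gluing theorem of Katzarkov, Pandit and Spaide \cite[Theorems 1.20 and 3.3]{KPS}, which they single out as central to their paper. We first recall where the theorem comes from and where the labor lies in its known proofs. The statement, and the idea of a simpler proof, are in \S\ref{subsec:results}.

\subsection{Oriented cobordisms and the pasting of squares}

Two oriented cobordisms can be glued along a common boundary, and the union again satisfies Poincar\'e-Lefschetz duality. Ranicki \cite{Ran} gave a version of this for chain complexes. In shifted symplectic geometry it becomes the composition of Lagrangian correspondences \cite[Theorem 2.9]{PTVV}, \cite[Theorem 4.4]{Cal}. In noncommutative geometry the part of an orientation is played by a relative Calabi-Yau structure, a notion suggested by To\"en \cite{Toen}. Brav and Dyckerhoff \cite[Theorem 6.2]{BD} glued left Calabi-Yau structures along pushouts. The theorem of \cite{KPS} glues right Calabi-Yau structures along pullbacks. Christ \cite[Theorem 2]{Chr} later proved a version of it for proper dualizable categories over a ring spectrum, in the language of dual bimodules.

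A relative Calabi-Yau structure is a homotopy with the property that a square of complexes built from it is bicartesian. Gluing the homotopies is easy: one concatenates them. To prove nondegeneracy, \cite{KPS} pastes four bicartesian squares into a large one. One must then show that the large square, \emph{including the homotopy that fills it}, is the square built from the concatenation. This step is needed, because the four edges of a square do not determine whether it is bicartesian. In \cite{KPS} it is a diagram chase left to the reader.

\subsection{Nondegeneracy as a local condition}

Shende and Takeda \cite{ST} take a different route. They orient a constructible sheaf of categories by a map from its sheafified cyclic homology to a shift of the Verdier dualizing complex. Nondegeneracy then says that a map of sheaves is invertible. They prove that orientations push forward along proper constructible maps, and they identify orientations on a half-open interval with relative Calabi-Yau structures. Gluing statements follow by collapsing intervals.

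\begin{question}\label{q:main}
Can the gluing theorem be proved with neither a comparison of coherent squares nor Verdier duality?
\end{question}

\subsection{Main result}\label{subsec:results}

We answer Question \ref{q:main} by giving such a proof of the full statement. A bar denotes reversal of the sign of a Calabi-Yau structure.

\begin{thm}[Katzarkov-Pandit-Spaide]\label{thm:intro}
Let \(\calx,\caly,\calz\) carry right \(d\)-Calabi-Yau structures. Relative Calabi-Yau structures on \(\calu\to\overline{\calx}\times\caly\) and \(\calv\to\overline{\caly}\times\calz\) canonically determine one on
\[
\calu\times_{\caly}\calv\longrightarrow\overline{\calx}\times\calz .
\]
This holds both for weak and for strong structures.
\end{thm}

Here is the idea. The five given categories and the fiber product form a diagram on a poset \(P\). Two objects of the fiber product give two diagrams \(M\) and \(N\) of morphism complexes on \(P\), one for each direction, and the Calabi-Yau data pair them. For each subset \(J\subset P\) we get a \emph{duality map}
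\[
\theta_J:\Lim_J N\longrightarrow(\colim_J M)^{\vee}[-d],
\]
natural in \(J\). By hypothesis it is invertible on the two given spans and on their common vertex. It is therefore invertible on their union. Passing from the union to the composite span changes neither its source nor its target, and this proves the theorem.

The map to be inverted is thus a value of \(\theta\) from the outset, and there are no homotopies to compare at the end. Apart from the definitions, the proof uses the description of morphisms in a fiber product, which we prove, and the standard cofinality criterion. No result of \cite{KPS} is used, nor any duality theory for bimodules or sheaves.

\begin{rmk}
The closest earlier argument is that of \cite{ST}, to which we owe the idea of viewing nondegeneracy as the local invertibility of one natural map. The map \(\theta\) is an elementary finite substitute for theirs. The poset \(P\) is the usual one for composing spans \cite{Hau}, and the cofinality of the zigzag inside it is also used in the hermitian \(Q\)-construction \cite{CDH}. Descriptions of nondegeneracy by limits over posets appear in \cite{CHS}; see \cite{BCS} for left Calabi-Yau cospans.
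\end{rmk}

\subsection{Organization of the paper}

Section \ref{sec:duality} recalls the definitions and restates them in terms of \(\theta\). Section \ref{sec:gluing} proves the theorem.

\subsection{Notation and conventions}

\begin{itemize}
\item[-] We fix a field \(k\) and an integer \(d\). We put \(K=k[-d]\), and \(DE=E^{\vee}[-d]\) for \(E\) in the derived \(\infty\)-category \(\Mod_k\).

\item[-] A pairing \(E\otimes E'\to K\) of perfect complexes is \emph{perfect} if \(E\to DE'\) is an equivalence. By biduality, this holds if and only if \(E'\to DE\) is an equivalence.

\item[-] Calligraphic letters denote \(k\)-linear stable \(\infty\)-categories, called categories for short, and small unless otherwise indicated. We write \(\calc(a,b)\in\Mod_k\) for a morphism complex. The category \(\calc\) is \emph{locally proper} if all these complexes are perfect. Limits and colimits are \(\infty\)-categorical.

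\item[-] \(\HT\) stands for the Hochschild complex \(\HH_*\) in the weak case, and for the cyclic complex \(\HC_*=(\HH_*)_{hS^1}\) in the strong case. The two cases are treated together. In both, \(\HT(\calx\times\caly)\simeq\HT(\calx)\oplus\HT(\caly)\).

\item[-] Subsets of a poset carry the induced order. For diagrams \(E,E':I\to\Mod_k\) on a poset and \(J\subset I\), we write \(\Mor_J(E,E')\) for the morphism complex between their restrictions in \(\Fun(J,\Mod_k)\). A constant diagram is denoted by its value, so that
\[
\Mor_J(k,E)=\Lim_J E,\qquad \Mor_J(E,K)=D\colim_J E .
\]
\end{itemize}

\section{Relative Calabi-Yau structures and the duality map}\label{sec:duality}

This section expresses absolute and relative nondegeneracy by a single condition. For objects \(a,b\) of a category \(\calc\), composition and the universal trace give a map
\[
p_{\calc}:\calc(a,b)\otimes\calc(b,a)\longrightarrow\calc(a,a)\longrightarrow\HH_*(\calc)\longrightarrow\HT(\calc).
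\]
The middle arrow comes from the \(0\)-simplices of the cyclic bar construction, and \(p_{\calc}\) is natural in the triple \((\calc,a,b)\).

\begin{defn}\label{def:cy}
A \emph{right \(d\)-Calabi-Yau structure} on a locally proper category \(\calb\) is a map \(\phi:\HT(\calb)\to K\) such that \(\phi\circ p_{\calb}\) is perfect for every pair of objects.
\end{defn}

If \(\calx\) and \(\caly\) carry such structures, then \(\overline{\calx}\times\caly\) denotes their product with the structure \((-\phi_{\calx},\phi_{\caly})\).

\begin{defn}\label{def:relcy}
Let \(F:\calu\to\calb\) be a functor of locally proper categories, and let \(\phi\) be a right \(d\)-Calabi-Yau structure on \(\calb\). An \emph{isotropy structure} on \(F\) is a nullhomotopy of \(\phi\circ\HT(F)\), or equivalently an extension of \(\phi\) to a map \(\psi:\cofib\HT(F)\to K\). For \(a,b\in\calu\), take horizontal cofibers in the square
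\[
\xymatrix@C=3.5pc{
\calu(a,b)\otimes\calu(b,a)\ar[r]^-{F\otimes\id}\ar[d]_{p_{\calu}}
 &\calb(Fa,Fb)\otimes\calu(b,a)\ar[d]^{p_{\calb}\circ(\id\otimes F)}\\
\HT(\calu)\ar[r]^{\HT(F)}&\HT(\calb)
}
\]
given by the naturality of \(p\), and compose with \(\psi\). The result is a pairing
\begin{equation}\label{eq:relpairing}
\cofib\bigl(\calu(a,b)\to\calb(Fa,Fb)\bigr)\otimes\calu(b,a)\longrightarrow K .
\end{equation}
The isotropy structure is \emph{nondegenerate}, or a \emph{relative Calabi-Yau structure}, if this pairing is perfect for all \(a,b\).
\end{defn}

\begin{rmk}
These are Definitions 2.6, 2.9 and 2.13 of \cite{KPS}. The first is stated there for a map of bimodules, whose values on pairs of objects are the adjoints of \(\phi\circ p_{\calb}\). The last asks that
\[
\calu(a,b)\longrightarrow\calb(Fa,Fb)\longrightarrow D\calu(b,a),
\]
with its induced nullhomotopy, be a cofiber sequence. The resulting map from the cofiber of the first arrow to \(D\calu(b,a)\) is by construction adjoint to \eqref{eq:relpairing}.
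\end{rmk}

\begin{construction}[The duality map]\label{constr:theta}
Let \(\cala\) be a diagram of categories on a finite poset \(I\) with a least element. A \emph{trace} on \(\cala\) is a map of diagrams \(\tau:\HT(\cala)\to K\), or equivalently a map \(\colim_I\HT(\cala)\to K\).

Choose objects \(a,b\) of the category at the least element, with images \(a_i,b_i\in\cala_i\). Define diagrams \(M,N:I\to\Mod_k\) and a pairing \(\beta\) in \(\Fun(I,\Mod_k)\) by
\[
M_i=\cala_i(a_i,b_i),\qquad N_i=\cala_i(b_i,a_i),\qquad
\beta:M\otimes N\xrightarrow{\ p\ }\HT(\cala)\xrightarrow{\ \tau\ }K .
\]
For \(J\subset I\), the \emph{duality map} is the composite
\[
\theta_J:\Mor_J(k,N)\xrightarrow{\ M\otimes-\ }\Mor_J(M,M\otimes N)\xrightarrow{\ \beta\circ-\ }\Mor_J(M,K).
\]
It depends only on the restriction to \(J\) of the categories, the objects and the trace. The tensor product of diagrams is pointwise and \(\beta\) is defined on all of \(I\), so both arrows are natural for restriction. Hence \(J\mapsto\theta_J\) is a contravariant functor from subsets of \(I\) to arrows of \(\Mod_k\).
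\end{construction}

For a single vertex, \(\theta_{\{i\}}:N_i\to DM_i\) is adjoint to \(\tau_i\circ p_{\cala_i}\). It is therefore an equivalence if \(\tau_i\) is a Calabi-Yau structure. For a span we recover the relative notion.

\begin{lem}\label{lem:span}
Let \(\cala=(\calx\leftarrow\calu\to\caly)\) be a diagram of locally proper categories on \(L=\{x>u<y\}\), and let \(\phi_{\calx},\phi_{\caly}\) be right \(d\)-Calabi-Yau structures. Isotropy structures on \(\calu\to\overline{\calx}\times\caly\) are equivalent to traces on \(\cala\) extending \(\phi_{\calx}\) and \(\phi_{\caly}\). Such a structure is nondegenerate if and only if \(\theta_L\) is an equivalence for all \(a,b\in\calu\).
\end{lem}

\begin{proof}
A homotopy between two maps of complexes is a nullhomotopy of their difference. So there is an equivalence, natural in \(E:L\to\Mod_k\),
\begin{equation}\label{eq:cone}
\cofib(E_u\to E_x\oplus E_y)\simeq\colim_L E .
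\end{equation}
It restricts to \((-\iota_x,\iota_y)\) on \(E_x\oplus E_y\), where \(\iota_x,\iota_y\) are the canonical maps to the colimit. Taking \(E=\HT(\cala)\) proves the first assertion.

Since \(\Lim_LN=N_u\), the map \(\theta_L\) is adjoint to the pairing
\[
(\colim_LM)\otimes N_u\longrightarrow\colim_L\HT(\cala)\xrightarrow{\ \tau\ }K,
\]
whose first arrow is the colimit of the map of spans \(M\otimes N_u\to M\otimes N\to\HT(\cala)\). The functor \(E\mapsto(E_u\to E_x\oplus E_y)\) sends this map of spans to the square of Definition \ref{def:relcy} for \(\calb=\calx\times\caly\), by the naturality of \(p\) for the projections of \(\calb\). Thus \eqref{eq:cone} identifies the pairing with \eqref{eq:relpairing}.
\end{proof}

\section{Composition of Calabi-Yau spans}\label{sec:gluing}

We now prove Theorem \ref{thm:intro}, in the following form.

\begin{thm}\label{thm:main}
Let \(\calx,\caly,\calz\) carry weak (resp.\ strong) right \(d\)-Calabi-Yau structures, and let \(\calu\to\overline{\calx}\times\caly\) and \(\calv\to\overline{\caly}\times\calz\) carry weak (resp.\ strong) relative Calabi-Yau structures. Then \(\calw=\calu\times_{\caly}\calv\) is locally proper, and the canonical weak (resp.\ strong) isotropy structure on \(\calw\to\overline{\calx}\times\calz\) given by Construction \ref{constr:glue} is nondegenerate.
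\end{thm}

Two general facts are needed. The first will be applied both to \(\calw\) and to categories of diagrams.

\begin{lem}\label{lem:mor}
In a fiber product \(\calc=\calc_1\times_{\calc_0}\calc_2\) of categories, not necessarily small, we have
\[
\calc(a,b)\simeq\calc_1(a_1,b_1)\times_{\calc_0(a_0,b_0)}\calc_2(a_2,b_2).
\]
\end{lem}

\begin{proof}
The fiber product is computed on underlying \(\infty\)-categories. Mapping spaces are the fibers of \(\Fun(\Delta^1,\calc)\to\calc\times\calc\), and limits commute, so the formula holds for mapping spaces. Replacing \(b\) by \(b[n]\), we see that the comparison map of complexes becomes an equivalence under \(\Omega^{\infty}((-)[n])\) for every \(n\). Hence it is an equivalence.
\end{proof}

Suppose that a poset is a union \(J=J_1\cup J_2\), and that each chain in \(J\) lies in \(J_1\) or in \(J_2\). The nerve of \(J\) is then the union of the two nerves, so \(\Fun(J,\Mod_k)\) is the corresponding fiber product. Lemma \ref{lem:mor} gives the Mayer-Vietoris formula
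\begin{equation}\label{eq:MV}\tag{MV}
\Mor_J(E,E')\simeq\Mor_{J_1}(E,E')\times_{\Mor_{J_1\cap J_2}(E,E')}\Mor_{J_2}(E,E').
\end{equation}

The second fact is the cofinality criterion \cite[Theorem 4.1.3.1 and Proposition 4.1.1.8]{HTT}. An inclusion of posets \(J\subset I\) is \emph{cofinal} if \(\{j\in J\mid j\geq i\}\) has contractible realization for every \(i\in I\). In that case \(\colim_JE\to\colim_IE\) is an equivalence for every \(E:I\to\Mod_k\). The condition is automatic for \(i\in J\), since the set then has a least element.

\begin{construction}[The glued structure]\label{constr:glue}
The categories in Theorem \ref{thm:main} form a diagram \(\cala\) on a poset \(P\) with least element \(w\):
\[
P:\quad\vcenter{\xymatrix@R=1.3pc@C=1.6pc{
w\ar[r]\ar[d]&v\ar[r]\ar[d]&z\\
u\ar[r]\ar[d]&y\\
x}}
\qquad\qquad
\cala:\quad\vcenter{\xymatrix@R=1.3pc@C=1.6pc{
\calw\ar[r]\ar[d]&\calv\ar[r]\ar[d]&\calz\\
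\calu\ar[r]\ar[d]&\caly\\
\calx}}
\]
We name the two given spans, their union, and the outer span:
\[
L=\{x,u,y\},\qquad R=\{y,v,z\},\qquad \Gamma=L\cup R,\qquad O=\{x,w,z\}.
\]
By Lemma \ref{lem:span}, the given isotropy structures are traces over \(L\) and \(R\), both extending \(\phi_{\caly}\). By \eqref{eq:MV} they form a trace over \(\Gamma\). The inclusion \(\Gamma\subset P\) is cofinal: the only missing element is \(w\), and the part of \(\Gamma\) above \(w\) is the whole zigzag \(\Gamma\), whose realization is an interval. So the trace extends to a trace \(\tau\) over \(P\), uniquely up to a contractible space of choices. By Lemma \ref{lem:span}, its restriction to \(O\) is an isotropy structure on \(\calw\to\overline{\calx}\times\calz\). Here \(\calw\) is locally proper by Lemma \ref{lem:mor}.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix \(a,b\in\calw\), and apply Construction \ref{constr:theta} to \(\cala\) and \(\tau\). By the hypotheses and Lemma \ref{lem:span}, the maps \(\theta_{\{y\}}\), \(\theta_L\) and \(\theta_R\) are equivalences. By the same lemma, we must show that \(\theta_O\) is one.

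By \eqref{eq:MV} and the functoriality of \(\theta\), the map \(\theta_{\Gamma}\) is the fiber product of \(\theta_L\) and \(\theta_R\) over \(\theta_{\{y\}}\). Hence it is an equivalence. It now suffices to check that the four restriction maps in the commutative diagram
\[
\xymatrix{
\Mor_{\Gamma}(k,N)\ar[d]_{\theta_{\Gamma}}&\Mor_P(k,N)\ar[l]_{(1)}\ar[r]^{(2)}\ar[d]^{\theta_P}&\Mor_O(k,N)\ar[d]^{\theta_O}\\
\Mor_{\Gamma}(M,K)&\Mor_P(M,K)\ar[l]_{(3)}\ar[r]^{(4)}&\Mor_O(M,K)
}
\]
are equivalences. Note that \(M\) and \(N\) send the square \(S=\{w,u,v,y\}\) to pullback squares, by Lemma \ref{lem:mor}. Since \(\Mod_k\) is stable, these are also pushout squares.

\begin{enumerate}
\item By \eqref{eq:MV}, this map is \(N_w\to N_u\times_{N_y}N_v\), and \(N|_S\) is a pullback.

\item The element \(w\) is least in both \(P\) and \(O\), so both limits are \(N_w\).

\item The inclusion \(\Gamma\subset P\) is cofinal.

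\item Put \(Q=P\setminus\{y\}\). Every chain in \(P\) lies in \(Q\) or in \(S\). Since \(M|_S\) is a pushout, the map \(\Mor_S(M,K)\to\Mor_{Q\cap S}(M,K)\) is an equivalence. By \eqref{eq:MV}, so is \(\Mor_P(M,K)\to\Mor_Q(M,K)\). Finally, \(O\subset Q\) is cofinal, because the parts of \(O\) above \(u\) and \(v\) are the single points \(x\) and \(z\).\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
The glued structure is the one defined by concatenation in \cite[Construction 3.10]{KPS}. Indeed, precomposing \(\tau\) with the cone \(\HT(\calw)\to\HT(\cala)\) gives a map of spaces \(|P|\to\Map(\HT(\calw),K)\). The subsets \(\Gamma\) and \(O\) are two paths from \(x\) to \(z\) in the contractible space \(|P|\). The image of the first is the concatenation of the two given homotopies, pulled back to \(\calw\). The image of the second is the homotopy of Construction \ref{constr:glue}.
\end{rmk}

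\begin{rmk}
Neither Construction \ref{constr:glue} nor steps (1)--(4) use nondegeneracy. So for arbitrary isotropy structures on the two spans, with \(\caly\) Calabi-Yau, the proof gives
\[
\fib\theta_O\simeq\fib\theta_L\oplus\fib\theta_R .
\]
The glued structure is therefore nondegenerate at a pair of objects of \(\calw\) if and only if the two given structures are nondegenerate at its images in \(\calu\) and \(\calv\).
\end{rmk}

\end{document}
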